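# Double cosets in almost simple groups and subgroups having many nonsolvable composition factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ and $K$ be core-free subgroups of a finite almost simple group whose socle is not alternating, and let $r$ be the number of $(H,K)$-double cosets. We prove that $H$ has at most $2r+1$ nonsolvable composition factors, and we describe the cases in which it has more than $2r$. This gives the exact maximum for every $r$. The case $r=1$ is the bound of Li and Xia for factorizations.

## 1. Introduction

A *factorization* $G=HK$ of a group $G$ is a pair of subgroups with a single double coset. Write $c(X)$ for the number of nonsolvable composition factors of a finite group $X$, counted with multiplicity.

The factorizations of almost simple groups have now been classified. The exceptional groups were treated in [HLS], the maximal factorizations and the alternating groups in [LPS1], the sporadic groups in [Gi], and solvable factors in [LX1]. Li and Xia [LX2] dealt with factors $H$ such that $c(H)\ge2$. Guralnick, Li, Wang and Xia [GLWX] settled the remaining case and recorded some corrections to the tables of [LX2]. A principal conclusion of [LX2], unaffected by those corrections, is that $c(H)\le2$ unless the socle is alternating.

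For more than one double coset, the results we know concern particular actions, such as groups with two orbits on nonzero vectors [Li2] or on singular points [FX]. Here we remove the hypothesis $G=HK$ altogether.

**Theorem 1.1.** *Let $G$ be an almost simple group whose socle $L$ is not isomorphic to an alternating group. Let $H$ and $K$ be core-free subgroups of $G$, and let $r=|H\backslash G/K|$. Then either $c(H)\le2r$, or $c(H)=2r+1$ with $r\ge3$ and all of the following hold.*

- *(a) $L=\mathrm{Sp}_n(q)$ with $q$ even, and $\Omega_n^-(q)\le K\cap L\le\mathrm O_n^-(q)$.*
- *(b) $H$ preserves an orthogonal decomposition of the natural module into $k=2r$ summands, and $T^k\trianglelefteq H$. Here $T$ is a nonabelian simple group $\mathrm{Sp}_{2a}(q^e)'$ or $\mathrm G_2(q^e)'$, acting transitively on the nonzero vectors of a summand.*
- *(c) The group $P$ induced by $H$ on the summands is $\mathrm A_k$ or $\mathrm S_k$, or $(k,P)$ is one of $(6,\mathrm{PGL}_2(5))$, $(8,\mathrm{PSL}_2(7))$, $(8,\mathrm{PGL}_2(7))$, $(8,\mathrm{AGL}_3(2))$, $(12,\mathrm M_{12})$.*

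*Conversely, if $H$ is as in (b) and (c) for an even $k\ge6$, and $K$ is the stabilizer of a quadratic form of minus type, then $r=k/2$ and $c(H)=k+1$.*

We add three remarks.

- (i) Alternating socles must be excluded, since $c(H)$ is then unbounded already for $r=1$ [LX2, Theorem 1.1(a.1)].
- (ii) The case $r=1$ is quoted from [LX2] and is not reproved.
- (iii) We do not classify the triples with $c(H)=2r$ and $r\ge2$.

**Corollary 1.2.** *For a given $r$, the largest value of $c(H)$ over all triples $(G,H,K)$ as in Theorem 1.1 is $2$ if $r=1$, is $4$ if $r=2$, and is $2r+1$ if $r\ge3$.*

The examples are constructed in Section 3. Section 4 sets up an induction and disposes of the non-classical groups. Linear groups are treated in Section 5, and the other classical groups in Sections 6–8.

## 2. Preliminaries

Let $V$ be an $n$-dimensional space over a finite field $F$. It is either *linear* (without a form) or *polar* (nondegenerate symplectic, orthogonal or unitary, with sesquilinear form $\beta$). We have $F=\mathbb F_q$ with $q=p^f$, except that $F=\mathbb F_{q^2}$ in the unitary case. Orthogonal spaces in characteristic $2$ have even dimension. The groups $\Omega(V)\le I(V)\le\Gamma(V)$ are as in [KL].

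Subgroups $H$ of $\Gamma(V)$ are taken to contain the scalars, and $|H|$ denotes the projective order. In linear and symplectic spaces all vectors count as singular. Let $s(H)$ be the number of $H$-orbits on singular points. For linear $V$, let $s_2(H)$ be the number of $H$-orbits on lines.

We call $H$ *primitive* if it is irreducible and preserves no direct decomposition of $V$. In the polar case we count only orthogonal decompositions and decompositions into two totally singular subspaces. Suppose that $H$ permutes $k$ summands transitively, inducing $P$ on them, and that the stabilizer of a summand induces $H_1$ on it. Then
$$c(H)\le k\,c(H_1)+c(P).\tag{1}$$
The same inequality holds for imprimitive permutation groups.

The first lemma collects published results.

**Lemma 2.1.**

*(a) (Hering; see [Li2, Appendix].) If $H\le\Gamma\mathrm L(V)$ is transitive on points, then $c(H)\le1$. If moreover $H$ is nonsolvable and $H\le\Gamma\mathrm{Sp}(V)$ with $q$ even, then $H^{(\infty)}$ is a group $T$ as in Theorem 1.1(b).*

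*(b) ([LPS1], [GGP].) Let $V$ be polar with $n\ge10$ and Witt index $d$. Suppose that $K\le\Gamma(V)$ does not contain $\Omega(V)$ and is transitive on the $K\Omega(V)$-orbit of a $j$-space $Z$.*

- *If $Z$ is totally singular, then either $j=1$, or $j=d$ and $V$ is not orthogonal of minus type.*
- *If $Z$ is a singular point, then $V$ is symplectic and $K\le\Gamma\mathrm{Sp}_{n/e}(q^e)$ for a prime $e$, or $V$ is orthogonal and $K\le\Gamma\mathrm U_{n/2}(q)$, or $\Omega(V)=\Omega_{10}^-(2)$.*
- *If $Z$ is nondegenerate and $2\le j\le n/2$, then $j=2$, and either $V$ is orthogonal, or $V$ is symplectic and $K\le\Gamma\mathrm{Sp}_{n/2}(q^2)$.*

*(c) ([BP].) If $n\ge6$, and $K\le\Gamma\mathrm L(V)$ satisfies $s_2(K)=s(K)$ and does not contain $\mathrm{SL}(V)$, then $K$ fixes a point or a hyperplane.*

*(d) ([KL, §5.2].) A proper subgroup of $\Omega(V)$ has index at least $|F|^{n-2}$ if $n\ge10$. For $n\ge6$ the index is at least $q^{n-1}/2$ in the symplectic case, and at least $q^{n-3}$ in the orthogonal case.*

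*(e) If $n\ge12$, and $K\le\Gamma\mathrm{Sp}_n(q)$ is irreducible and contains neither $\mathrm{Sp}_n(q)$ nor a subgroup $\Omega_n^\pm(q)$, then $|\mathrm{Sp}_n(q):K\cap\mathrm{Sp}_n(q)|\ge q^{n^2/4-3}$.*

Part (e) follows from Aschbacher's theorem [As] applied to $\mathrm{Sp}_n(q)$ and $\mathrm O_n^\pm(q)$. The relevant geometric subgroups have order at most $q^{n^2/4+n/2+2}$ [KL, Chapter 4], and the almost simple ones have order at most $\max\{q^{3n},(n+2)!\}$ [Li1].

The next lemma is the usual Clifford-theoretic reduction (see [As, §11]).

**Lemma 2.2.** *Let $H\le\Gamma(V)$ be primitive and nonsolvable. Then one of the following holds.*

- *(a) $H$ preserves a structure of $V$ as a space over a proper extension $E$ of $F$. In the polar case the form is the trace of an $E$-form.*
- *(b) $H$ preserves a decomposition $V=A\otimes B$ with $\dim A,\dim B\ge2$.*
- *(c) $H$ has a normal, absolutely irreducible central product of $t$ quasisimple groups. Correspondingly $V=V_1\otimes\dots\otimes V_t$, the group $H$ induces a transitive group $P$ on the factors, and $c(H)=t+c(P)$.*
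- *(d) $n=\ell^e$ for a prime $\ell\ne p$, and modulo scalars $H\cap\mathrm{GL}(V)=\ell^{2e}.X$ with $X\le\mathrm{Sp}_{2e}(\ell)$.*

*In (b) and (c), $\beta$ is a tensor product of forms on the factors. If $V$ is orthogonal and $q$ is even, the factors are symplectic and pure tensors are singular. The groups induced on the $E$-space in (a), and on $A$ and $B$ in (b), are primitive. If (a) fails for $H$, then it fails on $A$ and $B$, and both contain singular points.*

Indeed, every normal subgroup of $H$ contained in $I(V)$ is homogeneous. If a nonscalar one is not absolutely irreducible, its enveloping algebra gives (a) or (b). Otherwise a minimal nonscalar one gives (c) or (d).

The following bounds are of a familiar kind (compare [GPRV]). Put $u=3$ if $|F|\le3$, and $u=2$ otherwise.

**Lemma 2.3.** *Let $P$ be a permutation group of degree $k$, and let $H\le\Gamma\mathrm L_n(F)$ be nonsolvable. Then:*

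- *(a) $c(P)\le\frac54\log_5k$ if $P$ is primitive;*
- *(b) $c(P)\le(k-1)/4$;*
- *(c) $c(H)\le(5\lfloor n/u\rfloor-1)/4$. In particular, $c(H)\ge j$ implies $n\ge ju$ for $j\le5$.*

*Proof.* We prove the three statements in turn, by simultaneous induction on the degree and the dimension.

For affine $P$, (a) follows from (c). Otherwise, by the O'Nan–Scott theorem, the socle has $t\le\log_5k$ simple factors, and $c(P)\le t+(t-1)/4$. Part (b) follows from (a) for primitive groups, from (1) for imprimitive groups, and by addition for intransitive groups.

For (c), the bound is superadditive in $n$, which handles reducible groups and case (b) of Lemma 2.2. Imprimitive groups are handled by (1) and part (b). In case (a) of Lemma 2.2, use $\lfloor n/4\rfloor\le\lfloor n/3\rfloor$. In case (c), $c(H)\le(5t-1)/4$ and $n\ge u^t\ge ut$. In case (d), the claim is clear if $n\le4$. Otherwise apply induction to $X$, noting that $2e\le\ell^e$ for $\ell\le3$ and $3e\le\ell^e$ for $\ell\ge5$. ∎

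Call $H\le\Gamma(V)$ *small* if $n\ge32$ and $|H|\le|F|^{3n/4}$.

**Lemma 2.4.** *If $H$ is primitive and $c(H)\ge5$, then $H$ satisfies Lemma 2.2(a), or satisfies Lemma 2.2(b) with $\dim A,\dim B\ge4$, or is small.*

*Proof.* Exclude the first two possibilities, and refine an invariant tensor decomposition as far as possible. A factor of dimension at most $3$ contributes at most $1$ to $c(H)$. Hence $V=A\otimes B$ with $a=\dim A\in\{1,2,3\}$, where $H^B$ is of type (c) or (d). Moreover $c(H^B)\ge4$, and $c(H^B)\ge5$ if $a=1$.

In type (c) we have $t\ge4$, and $t\ge5$ if $a=1$. With $h=\dim V_1$,
$$n=ah^t,\qquad |H|\le|\mathrm{Aut}\,F|\,t!\,|F|^{a^2-1+t(h^2-1)},$$
and $|F|\ge4$ if $h=2$. In type (d), Lemma 2.3(c) gives $e\ge4$ for $\ell\ge5$, and $e\ge6$ for $\ell\le3$ (with $e\ge8$ if $a=1$). Here
$$n=a\ell^e,\qquad |H|\le|\mathrm{Aut}\,F|\,|F|^{a^2-1}\ell^{2e^2+3e},\qquad |F|\ge3.$$
In both types $H$ is small. The tightest cases are $n=32$ and $n=128$, respectively. ∎

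**Lemma 2.5.** *If $H\le\Gamma(V)$ is primitive, then $c(H)\le s(H)$, unless $V$ has type $\mathrm O_4^+$, $c(H)=2$ and $s(H)=1$.*

*Proof.* We may assume that $H$ is nonsolvable and that $V$ is not of type $\mathrm O_4^+$. We use induction on $n$ and go through Lemma 2.2.

In case (a), singular $E$-points consist of singular vectors, so induction applies. If the $E$-space has type $\mathrm O_4^+$, the vectors of nonzero norm and trace zero supply a second orbit. From now on we assume that (a) fails.

In case (b) there is a singular tensor of rank $2$. This is clear for linear and symplectic $V$. If $\dim B\ge3$, take $a_1\otimes b_1+a_2\otimes b_2$ with $b_1$ and $a_2$ singular and $b_2\perp b_1$. If $V$ is unitary of dimension $4$, take all four vectors singular and rescale one of them. Pure tensors of singular vectors give at least $s_As_B$ further orbits, where $s_A=s(H^A)$ and $s_B=s(H^B)$. So $s(H)\ge s_As_B+1\ge s_A+s_B$. If $A$ has type $\mathrm O_4^+$, the tensors $a\otimes b$ with $a$ nonsingular and $b$ singular give one more orbit, and likewise for $B$. Induction now gives the claim.

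In case (c) we may assume $t\ge2$. A nonzero tensor factors into indecomposable tensors over a unique partition of $\{1,\dots,t\}$, and the shape of this partition is $H$-invariant. Every shape with a part of size $1$ is realized by a singular tensor. So is the shape $(t)$: for $t=2$ argue as above, and for $t\ge3$ take $\sum_i x_1\otimes\dots\otimes y_i\otimes\dots\otimes x_t$ with $x_i$ singular and $y_i\notin\langle x_i\rangle$. Thus $s(H)$ exceeds the number of partitions of $t-1$, and so $s(H)\ge t+\lfloor(t-1)/4\rfloor\ge c(H)$.

In case (d), $c(H)=c(X)$. The lists of maximal subgroups in [BHR] show that $c(X)\le1$ for $X\le\mathrm{Sp}_6(2)$ and $c(X)\le2$ for $X\le\mathrm{Sp}_{10}(2)$. Together with Lemma 2.3(c), this shows that $c(H)=2$ forces $n\ge16$, and then $s(H)\ge2$ by Lemma 2.1(a,b). Similarly $c(H)\ge3$ forces $n\ge64$. In that case there are at least $|F|^{n-2}$ singular points and $|H|\le|\mathrm{Aut}\,F|\,\ell^{2e^2+3e}$, whence $s(H)>2e\ge c(H)$. ∎

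**Lemma 2.6.** *If $H\le\Gamma\mathrm L(V)$, then $c(H)\le2s(H)-1$ and $c(H)\le s_2(H)$.*

*Proof.* This is clear for $n\le2$. For $n\ge3$ we have $s_2\ge s$, because the point–line incidence matrix has full rank. So primitive groups are covered by Lemma 2.5. For reducible groups, both $s$ and $s_2$ are superadditive over a subspace and its quotient.

Let $H$ be irreducible and imprimitive, as in (1). Consider points or lines whose nonzero projections all correspond to one $H_1$-orbit, and vary the number of nonzero projections. This gives $s(H)\ge k\,s(H_1)$ and $s_2(H)\ge k\,s_2(H_1)+k-1$. The last $k-1$ orbits consist of lines whose projections have dimension at most $1$. Now apply induction and Lemma 2.3(b). ∎

**Corollary 2.7.** *The conclusion of Lemma 2.5 holds for every irreducible group on a polar space that preserves no orthogonal decomposition.*

*Proof.* We may assume that $H$ interchanges totally singular subspaces $U$ and $U'$ with $V=U\oplus U'$ and $\dim U\ge3$. Let $H_0$ be the stabilizer of $U$, and put $y=s(H_0^U)$. The point–hyperplane incidence graph of $U$ is connected, so $H_0$ has at least $2y-1$ orbits on its edges. Hence $H$ has at least $y$ orbits on singular points outside $U\cup U'$. Therefore $s(H)\ge2y>c(H)$ by Lemma 2.6. ∎

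## 3. Examples

**Example 3.1.** Let $q$ be even, and let $T\le\mathrm{Sp}(W)$ be as in Theorem 1.1(b). The quadratic forms on $W$ polarizing to $\beta$ form an affine space over $W$. So an element of $T$ fixes at most as many forms as vectors. Hence $T$ has at most two orbits on forms, and is therefore transitive on each type.

Let $V$ be the orthogonal sum of $k$ copies of $W$, and let $G$ have socle $\mathrm{Sp}(V)$. Suppose that $T^k\trianglelefteq H\le G$ and that $H$ induces $P$ on the summands. Let $K$ be the stabilizer of a form of minus type. A form on $V$ has minus type exactly when an odd number of its $k$ restrictions do. Therefore
$$r=\text{the number of $P$-orbits on subsets of odd size},\qquad c(H)=k+c(P).$$

The groups in Theorem 1.1(c) are transitive on the subsets of each odd size, which proves the converse in the theorem. Taking $P=\mathrm S_{2r}$ gives the values in Corollary 1.2.

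The case $k=2$, $T=\mathrm{Sp}(W)$ is a maximal factorization from [LPS1]. With $k=2$ and $q=2$ one may also take $T=\mathrm A_6$ or $\mathrm{PSU}_3(3)$. So in the first two rows of [LX2, Table 1], the groups $\mathrm{Sp}_4(2)$ and $\mathrm G_2(2)$ may be replaced by their derived subgroups.

## 4. Strategy of proof

As in [LPS2] and [LX2, §4], put $G^*=HL\cap KL$, $H^*=H\cap G^*$ and $K^*=K\cap G^*$. Then $H^*L=K^*L=G^*$ and $c(H^*)=c(H)$. Two elements of $L$ in the same $(H,K)$-double coset lie in the same $(H^*,K^*)$-double coset, so $|H^*\backslash G^*/K^*|\le r$.

Conditions (a)–(c) of Theorem 1.1 pass from the starred triple to the original one. Indeed, $T^k$ is the layer of $H^*$, and the list in (c) is closed under taking overgroups. So we may work by induction under the following hypothesis.

**Hypothesis 4.1.** We have $G=HL=KL$ and $c:=c(H)>2r$, and Theorem 1.1 holds for all groups with a smaller socle.

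We assume this from now on. By [LX2] we have $r\ge2$, and so $c\ge5$. For $X\le G$ write $\rho(X)=|X\backslash G/K|$. Given a subgroup $M$, write $K_g=M\cap K^g$.

**Lemma 4.2.** *Let $H\le M\le G$.*

*(a) Let $N_1\trianglelefteq M$ and $g_1\in G$. Let $r_1$ be the number of double cosets of the images of $H$ and $K_{g_1}$ in $M/N_1$. Then $r\ge\rho(M)+r_1-1$.*

*(b) If $r_2$ is defined likewise from $N_2$ and $g_2$, and $M=HN_1N_2$, then $r\ge\rho(M)+r_1+r_2-2$.*

*(c) Let $Y\le G$ with $\langle M,Y\rangle\ge L$ and $YK\ne G$. Then $M\ne(M\cap Y)K_g$ for some $g$.*

*Proof.* Every $M$-orbit on $G/K$ contains an $HN_1$-orbit, and the one belonging to $g_1$ contains $r_1$ of them. So $\rho(HN_1)\ge\rho(M)+r_1-1$, which gives (a).

The spaces of $HN_1$-invariant and $HN_2$-invariant functions on $G/K$ consist of $H$-invariant functions, and they meet in the $M$-invariant ones. Hence $r\ge\rho(HN_1)+\rho(HN_2)-\rho(M)$, which gives (b).

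If (c) fails, then $M$ and $M\cap Y$ have the same orbits on $G/K$. Every $Y$-orbit is then $M$-invariant, hence $L$-invariant. This contradicts $YK\ne G$. ∎

**Lemma 4.3.** *The group $L$ is classical.*

*Proof.* For a simple group $T$ let $c^*(T)=\max_{X\le T}c(X)$. For any group $M$ let $\gamma(M)$ be the sum of $c^*$ over its composition factors. Then $c(X)\le\gamma(M)$ for all $X\le M$.

By Lemma 2.3(c), a classical group of dimension at most $3,5,7,9$ has $c^*$ at most $1,2,3,4$, respectively. Working down the lists of maximal subgroups gives $c^*(\mathrm G_2(q))\le2$ [BHR], and $c^*(T)\le4$ for sporadic $T$ [At, DLP]. So $L$ is not sporadic.

Suppose that $L$ is exceptional, and let $M\ge H$ be maximal in $G$. Then $\gamma(M)\ge5$. The factors listed in [HLS] all have $\gamma\le4$, so $\rho(M)\ge2$. Also, no parabolic subgroup is a factor. By [LS2, Theorem 8], [LSS, Tables 5.1 and 5.2] and [Cr], one of the following holds.

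1. $M$ is parabolic, with a Levi factor $T$ of type $D_5$, $D_6$, $D_7$, $E_6$ or $E_7$, and the other factors contribute at most $1$ to $\gamma(M)$.
2. $M$ has a normal quasisimple subgroup $T$ such that $T/Z(T)$ is not alternating and is not involved in $M/T$. Moreover $\gamma(M/T)\le2$, and $\gamma(M/T)=0$ if $T$ is symplectic of dimension at least $12$.
3. $L=E_7(q)$ with $q\ge4$, and $M$ has type $A_1^3D_4$ or $A_1^7$.
4. $L=E_8(q)$, and $M$ has type $A_1^8$, $A_1G_2^2$, $D_4^2$ or $({}^3D_4)^2$.

In cases 1 and 2, let $\overline M$ be the almost simple group induced by $M$ on $T/Z(T)$. The image of $H$ is core-free, as $c\ge5$. The image of some $K_g$ is also core-free. In case 1 this follows from Lemma 4.2(c), with $Y$ the maximal parabolic subgroup belonging to a node of $T$. In case 2, every $K_g$ would otherwise contain $T$, and then $K\ge L$. Induction gives $c\le2r_1+2$, while Lemma 4.2(a) gives $r\ge r_1+1$. This contradicts $c>2r$.

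For type $A_1^3D_4$, the same argument with $T=D_4(q)$ gives $c\le2r_1+3$. So $\rho(M)=2$, and $|G:K|\le2|M|\le24fq^{37}<q^{42}$. By [LS1], $K$ lies in a parabolic subgroup $\mathrm P_1$ or $\mathrm P_7$. However, $M$ has at least three orbits on the cosets of each. For $\mathrm P_1$, there are long root subgroups in $A_1^3$, in $D_4$, and in neither. For $\mathrm P_7$, the $56$-dimensional module splits as $8+48$ under $M$, and there are highest weight points in each summand and in neither.

In the other cases $c\le9$, and we use $r\ge|G:K|/|H|$. For type $A_1^7$ we have $|G:K|>q^{27}$ and $|M|\le336fq^{21}$, so $r\ge5$. In case 4 we have $|G:K|>q^{57}$ and $|H|\le12fq^{50}$, so again $r\ge5$. For the last two types this order bound holds because $|M|\le12fq^{56}$, and $H$ meets one of the two simple factors in a proper subgroup, which has index at least $q^6$. ∎

Let $V$ be the natural module for $L$. By Lemma 2.3(c), $n\ge5u\ge10$ and $c<n$. Thus $G_0=G\cap\mathrm P\Gamma(V)$ has index at most $2$ in $G$, and $G_0=G$ if $V$ is polar. Write $H_0=H\cap G_0$ and $K_0=K\cap G_0$. The group $H_0$ is not small, since otherwise Lemma 2.1(d) would give $r\ge|F|^{n/4-2}/2\ge n$.

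## 5. Linear groups

For linear $V$ of dimension at least $4$, the permutation characters on points and on lines are $1+\chi_1$ and $1+\chi_1+\chi_2$, with $\chi_1,\chi_2$ irreducible. Here $\chi_2$ is afforded by the kernel of the incidence map. So $\delta(X)=s_2(X)-s(X)$ is the dimension of the $X$-fixed space in $\chi_2$, and it can only decrease when $X$ is enlarged. For subgroups $X,Y$ of a group between $\mathrm{PSL}(V)$ and $\mathrm{P\Gamma L}(V)$, the number of $(X,Y)$-double cosets is at least
$$1+(s(X)-1)(s(Y)-1)+\delta(X)\delta(Y).\tag{2}$$

**Lemma 5.1.** *If $X\le\Gamma\mathrm L(V)$ is not small and $c(X)\ge5$, then $\delta(X)\ge c(X)-1$.*

*Proof.* Suppose that $X$ fixes a proper nonzero subspace $U$, and put $W=V/U$. Adjoin to $X$ the unipotent radical of the stabilizer of $U$. Then $s=s^U+s^W$ and $s_2\ge s_2^U+s_2^W+s^Us^W$, where the superscripts refer to the induced groups. So $\delta+1\ge s_2^U+s_2^W\ge c(X)$ by Lemma 2.6.

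Suppose that $X$ is irreducible and imprimitive, with $k$ summands and block group $X_1$. Adjoin the scalars on each summand separately. An orbit on points is then determined by the tuple of points onto which a representative projects. A tuple of size $j\ge2$ is the tuple of nonzero projections of lines from at least $\lfloor j/2\rfloor$ orbits. So the lines whose projections have dimension at most $1$ form at least $s(X)-s(X_1)+\max\{0,k-3\}$ orbits. If the summands have dimension $1$, this gives $\delta\ge k-4$, which suffices as $5\le c(X)\le(k-1)/4$. Otherwise there are at least $s(X_1)$ further orbits of lines with projections of dimensions $2$ and $1$. There are also at least $k\,s_2(X_1)$ orbits of lines whose nonzero projections all have dimension $2$. Hence $\delta\ge k\,c(X_1)+\max\{0,k-3\}\ge c(X)-1$.

Finally let $X$ be primitive, and apply Lemma 2.4. In the field extension case, adjoin $E^\times$. The lines inside $E$-points form at least $s(X)$ orbits. The other lines form at least as many orbits as the $E$-lines, and this number is at least $c(X)$ by Lemma 2.6.

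In the tensor case, let $\Sigma$ be the set of points $a\otimes b$. The two families of lines in $\Sigma$ each have incidence matrix of full rank $|\Sigma|$. So $\delta(X)$ is at least the number of orbits on $\Sigma$. By Lemma 2.5, this is at least $s(X^A)s(X^B)\ge c(X)-1$. ∎

**Lemma 5.2.** *The group $L$ is not linear.*

*Proof.* Let $r_0=|H_0\backslash G_0/K_0|$, so that $r_0\le|G:G_0|\,r$. If $\delta(K_0)\ge1$, then $2r\ge r_0\ge c$ by (2) and Lemma 5.1.

Otherwise $K_0$ fixes a point or a hyperplane, by Lemma 2.1(c). If $G=G_0$, then $r\ge s(H)\ge(c+1)/2$ by (2) and Lemma 2.6. If $G\ne G_0$, then $K_0$ fixes both a point and a hyperplane. So $s(K_0)\ge3$, and $2r\ge r_0\ge2s(H_0)-1\ge c$. Each case contradicts $c>2r$. ∎

## 6. The action on singular points

In this section $V$ is any polar space containing singular points. The two eigenspaces used below are those behind tight sets and $m$-ovoids [BKLP]. Related comparisons of permutation characters appear in [FGM].

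Let $N$ be the matrix indexed by the singular points with $N_{xy}=1$ if $\beta(x,y)\ne0$, and $N_{xy}=0$ otherwise. We use the following standard facts [BV, §2.2]. The matrix $N$ is invertible. For $n\ge8$, the permutation module is $1\oplus\chi_+\oplus\chi_-$ with $\chi_\pm$ irreducible, and $N$ acts on $\chi_\pm$ by scalars $\lambda_+<0<\lambda_-$ with $|\lambda_\pm|\ge|F|^{n/2-2}$.

Fix a nontrivial Galois-invariant additive character $\psi$ of $F$, and put $\hat\varphi(y)=\sum_x\varphi(x)\psi(\beta(x,y))$. Consider the real scalar-invariant functions $\varphi$ supported on singular vectors. Let $\varphi'$ be the induced function on points, and let $\sigma=\sum_x\varphi(x)$. On singular points we have $\hat\varphi=\sigma-|F|N\varphi'$. Hence
$$B(\varphi):=\sum_y\varphi(y)\hat\varphi(y)=\sigma^2-|F|(|F|-1)\,\varphi'^{\mathsf T}N\varphi'.$$

For $X\le\Gamma(V)$, let $m_+(X)$ and $m_-(X)$ be the positive and negative indices of inertia of $B$ on the $X$-invariant functions. Both are at least $1$, and their sum is $s(X)+1$. For $n\ge8$ we have $m_\pm(X)=1+\dim\chi_\pm^X$. So the number of $(X,Y)$-double cosets in a group with socle $\mathrm P\Omega(V)$ is at least
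$$1+\sum_{\varepsilon=\pm}(m_\varepsilon(X)-1)(m_\varepsilon(Y)-1).\tag{3}$$

**Lemma 6.1.** *Let $n\ge8$ and $X\le\Gamma(V)$, and let $\Sigma$ be an $X$-invariant set of singular points.*

*(a) If $|\Sigma|<|F|^{n/2-2}$ and $X$ has $y$ orbits on $\Sigma$, then $m_\pm(X)\ge y+1$.*

*(b) Suppose that the transforms $\hat\varphi$ of the $X$-invariant functions supported on $\Sigma\cup\{0\}$ span a space of dimension $y$ on the singular points outside $\Sigma$. Then $m_\pm(X)\ge y$.*

*(c) Suppose that $X$ permutes the summands of $V=V_1\perp\dots\perp V_k$ transitively, inducing $P$, and that $V_1$ contains singular points. Take an alphabet of $m_+(X_1)$ positive and $m_-(X_1)$ negative letters. Then $m_+(X)$ is at least the number of $P$-orbits on words of length $k$ with an even number of negative letters. The same holds for $m_-(X)$ with an odd number.*

*(d) Let $V$ be symplectic. If $X$ is reducible, then $m_+(X)\ge2$. If $X$ fixes a proper nonzero nondegenerate subspace, then $m_\pm(X)\ge2$.*

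*Proof.* Let $J$ be the all-one matrix. For a suitable $\alpha\in[0,1]$, the matrix $E_\pm=N-\lambda_\mp I-\alpha J$ is a nonzero multiple of the projection onto $\chi_\pm$. In (a), its principal submatrix on $\Sigma$ is strictly diagonally dominant. So $E_\pm$ is injective on the functions supported on $\Sigma$. In (b), $E_\pm\varphi'$ agrees outside $\Sigma$ with $-\hat\varphi/|F|$ up to a constant. So $\dim\chi_\pm^X\ge y-1$.

For (c), choose a $B$-orthogonal basis of the $X_1$-invariant functions on $V_1$, and transport it to the other summands using $X$. The products $\varphi_1\otimes\dots\otimes\varphi_k$ of basis elements are supported on singular vectors and are mutually orthogonal, and $B$ is multiplicative on them. Their $X$-orbit sums give the claim.

The same products prove (d) when $X$ fixes a nondegenerate subspace. If $X$ fixes a totally singular subspace, the indicator function of its points is isotropic for $N$. Hence $N$ is not positive definite on the invariants, and $\chi_+^X\ne0$. ∎

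## 7. Reducible subgroups $H$

We return to Hypothesis 4.1. Now $V$ is polar with $n\ge10$. Let $d$ be its Witt index.

**Lemma 7.1.** *The group $H$ is irreducible.*

*Proof.* Suppose not. Then $H$ fixes a subspace $U$ that is totally singular, or nondegenerate, or a nonsingular point in an orthogonal space of characteristic $2$. In each case we choose a group $M\ge H$ fixing $U$. For an $M$-invariant section $W$ of $V$, put $c_W=c(H^W)$. Let $r_W$ be the number of double cosets of $H^W$ and $K_g^W$ in $M^W$, for a suitably chosen $g$.

To *test with* a totally singular subspace $Z$ means to apply Lemma 4.2(c) with $Y=G_Z$. In each use below, $YK\ne G$ by Lemma 2.1(b). Also $M\cap L$ lies in no proper parabolic subgroup containing $L_Z$, so $\langle M,Y\rangle\ge L$. The test yields $g$ such that $K_g$ is intransitive on $Z^M$.

Suppose that $Z^M$ corresponds to an $\Omega(W)$-orbit of subspaces of $W$, and that $c_W\ge3$. Then $H^W$ and $K_g^W$ are core-free, and induction gives $c_W\le2r_W+1$. Since $\Omega^-$ is transitive on the maximal totally isotropic subspaces of a symplectic space, we even have
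$$c_W\le2r_W\quad\text{unless $W$ is symplectic and the tested subspaces are not maximal.}\tag{4}$$
If $c_W\le2$, then $c_W\le2r_W$ for every $g$ and no test is needed.

*Case 1: $U$ is a nonsingular point and $V$ is orthogonal with $q$ even.* Take $M=HL_U$ and the symplectic section $W=U^\perp/U$. Test with a totally singular subspace of $U^\perp$ of dimension $n/2-1$. Then $c=c_W\le2r_W\le2r$ by (4).

*Case 2: $U$ is totally singular of dimension $j$.* Put $W=U^\perp/U$. Let $M$ be generated by $H$, the unipotent radical of $L_U$, $\mathrm{SL}(U)$ and $\Omega(W)$. We have $c\le c_U+c_W$.

If $j=d$, then $c_W=0$. Testing with a line of $U$ gives $c\le2r_U\le2r$. So let $j<d$.

If $c_U\ge2$, then $j\ge4$, and we test with a hyperplane of $U$. The group $K_g^U$ is then intransitive on hyperplanes, hence on points. By (2) and Lemma 2.6, $c_U\le2r_U-1$. This inequality is trivial if $c_U\le1$.

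If $c_W\ge3$, testing with a totally singular $(j+1)$-space containing $U$ gives $c_W\le2r_W+1$. Thus $c\le2(r_U+r_W)$ in all cases. If $\rho(M)\ge2$, then $c\le2r$ by Lemma 4.2(b).

If $\rho(M)=1$, then $j=1$ and $c=c_W$. By (4) we may assume that $V$ is symplectic. Then $K$ preserves an extension field $E$. Some maximal totally isotropic subspaces are $E$-subspaces and some are not, so $K$ is intransitive on them. Testing with one that contains $U$ gives $c\le2r_W\le2r$.

*Case 3: $U$ is nondegenerate.* Put $W=U^\perp$, where we may assume $\dim U\le n/2$, and take $M=H\Omega(U)\Omega(W)$. Test each summand that contributes at least $3$ to $c$. Use a maximal totally isotropic subspace of the summand if $V$ is symplectic, and a totally singular line of it otherwise. By (4), $c_U\le2r_U$ and $c_W\le2r_W$. So $c\le2r$ if $\rho(M)\ge2$ or $c_U=0$.

By Lemma 2.1(b), the remaining possibility is that $V$ is symplectic, $\dim U=2$, and $K$ preserves the field $E=\mathbb F_{q^2}$. Then $K_U$ fixes the nondegenerate $2$-space $EU\cap W$. By Lemma 6.1(d), (3) and Lemma 2.6, $r_W\ge s(H^W)\ge(c_W+1)/2$. Hence $c\le1+c_W\le2r$.

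All three cases contradict $c>2r$. ∎

## 8. Irreducible subgroups $H$

If $K$ is intransitive on singular points, then (3) gives
$$r\ge\min\{m_+(H),m_-(H)\}.\tag{5}$$
If $K$ is transitive, then $V$ is symplectic or orthogonal. The group $\Omega_{10}^-(2)$ is excluded by $n\ge5u$. So Lemma 2.1(b) and the order formulas give
$$|G:K|\ge q^{n^2/4}/3\quad\text{(symplectic)},\qquad |G:K|\ge q^{n(n-2)/4}/8\quad\text{(orthogonal)}.\tag{6}$$
For these two types, $|H|$ is at most $f$ times the order of the linear group $H\cap I(V)$.

**Lemma 8.1.** *The group $H$ preserves an orthogonal decomposition of $V$.*

*Proof.* Suppose not. First assume that $H$ preserves an extension field or a pair of complementary totally singular subspaces, and let $M$ be the stabilizer in $G$ of this structure. As $c\ge5$, the group $T=M^{(\infty)}$ is quasisimple and classical. Some $K_g$ does not contain $T$, since $K$ is core-free. Apply induction to the almost simple quotient of $M$. The exceptional conclusion of Theorem 1.1 would give an $H$-invariant orthogonal decomposition of $V$. So $c\le2r$ by Lemma 4.2(a), a contradiction.

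By Lemma 2.4, therefore, $H$ preserves $V=A\otimes B$ with $a=\dim A\ge4$ and $b=\dim B\ge4$. One factor contributes at least $3$ to $c$, so it has dimension at least $6$. Hence $a+b\le n/2-2$.

Apply Lemma 6.1(a) to the pure tensors of singular vectors. With Lemma 2.5, it gives
$$2m_\pm(H)\ge2+2s(H^A)s(H^B)\ge c.$$
So $K$ is transitive on singular points, by (5). But $n\ge24$ and $|H|\le fq^{16+n^2/16}$, so (6) gives $r>n$, a contradiction. ∎

Write $V=V_1\perp\dots\perp V_k$ for an $H$-invariant decomposition with $k\ge2$. Let $b=\dim V_1$, let $P$ and $H_1$ be as in (1), and put $c_1=c(H_1)$.

**Lemma 8.2.** *The group $K$ is intransitive on singular points.*

*Proof.* Suppose otherwise. By (1) and Lemma 2.3, $b\ge3u$ if $k=2$, $b\ge2u$ if $k\le4$, and $k\ge21$ if $b<u$. We have $|I(V_i)|\le q^{b(b+1)/2}$ in the symplectic case, and $|I(V_i)|\le3q^{b(b-1)/2}$ in the orthogonal case. For $k\ge3$, (6) therefore gives, respectively,
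$$r\ge\frac{q^{n(n-2b-2)/4}}{3f\,k!},\qquad r\ge\frac{q^{n(n-2b)/4}}{8f\,3^k\,k!}.$$
These bounds exceed $n$. The extreme cases are $(k,b,q)=(3,4,4)$, $(3,6,2)$, $(5,2,4)$ and $(21,1,3)$.

For $k=2$ we have $c_1\ge3$, so $H_1$ does not contain $\Omega(V_1)$. Applying Lemma 2.1(d) on both summands gives $r\ge q^{b-2}/(24f)$ and $r\ge q^{2b-6}/(144f)$, respectively. Since $b\ge3u$, these are at least $(5\lfloor b/u\rfloor-1)/4\ge c_1\ge c/2$. This is again a contradiction. ∎

Thus (5) holds, and $c>2\min m_\pm(H)$.

**Lemma 8.3.** *The space $V$ is symplectic, and the decomposition can be chosen so that $H_1$ is transitive on the points of $V_1$.*

*Proof.* Choose $k$ maximal.

*Step 1: arranging that $V_1$ has singular points.* Suppose that it has none. Then $c=c(P)$. Any three summands contain a nonzero singular vector. So the singular vectors in a sum of $3h$ summands have at least $h$ different nonzero weights, where the *weight* is the number of nonzero components.

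Assume first that $P$ has no proper block system with blocks of size at least $3$. Then $P$ is primitive, or is an extension of a $2$-group by a primitive group of degree $k/2$. So $c\le\frac54\log_5k$, and $k\ge625$. Put $h=\lceil c/2\rceil$. As $|V_1|\ge3$, the number of singular points of weight at most $3h$ is at most
$$(k|V_1|)^{3h}<|V_1|^{k/2-2}\le|F|^{n/2-2}.$$
Lemma 6.1(a) now gives $m_\pm(H)>h$, a contradiction.

Hence we can merge the summands in groups of $j\ge3$ and still have a proper decomposition. For the new decomposition, $c_1\le\lfloor(j-1)/4\rfloor\le\lfloor j/3\rfloor\le s(H_1)$.

By this and Corollary 2.7, we may assume that $V_1$ has singular points, and that either $c_1\le s:=s(H_1)$, or $V_1$ has type $\mathrm O_4^+$ and $c_1=2$.

*Step 2: the case $c_1\le s$ and $s\ge2$.* Count multisets in Lemma 6.1(c). Their generating function is $(1-x)^{-s-1}$. The excess of even over odd multisets has generating function $(1-x)^{-m_+(H_1)}(1+x)^{-m_-(H_1)}$. Its coefficients are bounded in absolute value by those of $(1-x^2)^{-1}(1-x)^{1-s}$. So $m_\pm(H)$ is at least the coefficient of $x^k$ in $x(1-x^2)^{-1}(1-x)^{-s}$. This coefficient is
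$$\sum_{j\le k,\ j\text{ odd}}\binom{k-j+s-1}{s-1}\ge(k-1)(s-1)+\lceil k/2\rceil.$$
Thus $2m_\pm(H)\ge ks+(k-2)(s-1)\ge kc_1+c(P)\ge c$, a contradiction.

*Step 3: the case $c_1\le s=1$ with $V$ not symplectic.* Here $k\ge5$. Let $\varphi_j$ be the indicator function of the vectors of weight $j$ whose components are all singular. Take a singular vector $y$ with two fixed nonsingular components and $i$ further nonzero singular components, where $0\le i\le k-2$. Then
$$\sum_j\hat\varphi_j(y)x^j=(1+\gamma_1x)(1+\gamma_2x)(1+\alpha'x)^i(1+\alpha x)^{k-2-i}.$$
Here $\alpha$ is the number of nonzero singular vectors in $V_1$, and $\gamma_1$, $\gamma_2$ and $\alpha'<\alpha$ do not depend on $i$. These $k-1$ polynomials are linearly independent. By Lemma 6.1(b), $2m_\pm(H)\ge2(k-1)\ge k+(k-1)/4\ge c$, a contradiction.

*Step 4: the case where $V_1$ has type $\mathrm O_4^+$ and $c_1=2$.* Here $q\ge4$. We use a piece of the Weil representation of $\mathrm{SL}_2(q)$. Let $Q$ be the quadratic form. On each $V_i$ put $e_t=\psi(tQ)$ for $t\in F$, and let $e_\infty$ be $q^2$ times the indicator function of $0$. These $q+1$ functions are linearly independent. We have $\hat e_t=q^2e_{-1/t}$ and $\psi(xQ)e_t=e_{t+x}$.

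The symmetrized products $e_{t_1}\otimes\dots\otimes e_{t_k}$ therefore span a copy of the permutation module of $\Pi=\mathrm{P\Gamma L}_2(q)$ on $k$-multisets of the projective line. On it, $\varphi\mapsto q^{-2k}\hat\varphi$ acts as $t\mapsto-1/t$. The vectors fixed by $\Pi_\infty$ are real $H$-invariant functions supported on singular vectors.

If $\varphi$ is fixed by $\Pi$, then $\hat\varphi=q^{2k}\varphi$. Suppose instead that $\varphi$ is fixed by $\Pi_\infty$ and has average zero over $\Pi$. Summing over the $q+1$ cosets of $\Pi_\infty$ shows that $\hat\varphi=-q^{2k-1}\varphi$ on singular vectors. Hence $m_+(H)\ge y$ and $m_-(H)\ge y'-y$, where $y$ and $y'$ count the orbits of $\Pi$ and $\Pi_\infty$ on multisets.

Now $y$ is at least the number of partitions of $k$ into at most five parts, which is $2,3,5,7,10,13,\dots$ for $k=2,3,4,5,6,7,\dots$. Every $\Pi$-orbit splits under $\Pi_\infty$, apart from a constant multiset, which can exist only for $k\ge5$. It follows that $2m_\pm(H)\ge2k+\lfloor(k-1)/4\rfloor\ge c$, a contradiction.

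The only case left is the one stated in the lemma. ∎

*Proof of Theorem 1.1.* By Section 4 and Lemmas 5.2, 7.1, 8.1 and 8.3, we may assume that $V$ is symplectic and that $H_1$ is transitive on the points of $V_1$. Then $c_1\le1$ and $c\le k+c(P)$. By Lemma 6.1(c), $m_+(H)$ and $m_-(H)$ are at least the numbers of $P$-orbits on subsets of even and of odd size, respectively.

Suppose that $c(P)\ge2$. Then $P$ is not $2$-homogeneous, by [Ka], Lemma 2.1(a) and Burnside's theorem on $2$-transitive groups. By [LW], $P$ has at least two orbits on $j$-subsets for $2\le j\le k-2$. So $2m_\pm(H)\ge2(k-2)\ge k+(k-1)/4\ge c$, a contradiction. Hence $c(P)\le1$ and $c\le k+1$.

Since $2m_+(H)\ge k+1\ge c$, (3) forces $m_+(K)=1$. Therefore $r\ge m_-(H)\ge\lceil k/2\rceil$, and the inequality $c>2r$ yields
$$k=2r,\qquad c=k+1,\qquad c_1=c(P)=1.$$
It also shows that $P$ is transitive on the subsets of each odd size. In particular $k\ge6$ and $r\ge3$. The classification of $3$-, $5$- and $7$-homogeneous groups ([LW], [Ka] and the list of multiply transitive groups) gives (c).

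As $m_+(K)=1$, the group $K$ is irreducible by Lemma 6.1(d). Suppose that $K$ contains no subgroup $\Omega_n^\pm(q)$. Then Lemma 2.1(e) gives
$$r\ge\frac{q^{n(n-2b-2)/4-3}}{f\,k!}>\frac k2,$$
because $k\ge6$ and $q^b\ge16$. This is a contradiction. So $q$ is even and $K$ normalizes a subgroup $\Omega_n^\pm(q)$. The group $H$ has at least $k/2+1$ orbits on forms of plus type, distinguished by the number of restrictions of minus type. Hence the sign is minus, which proves (a).

Finally, $T=H_1^{(\infty)}$ is as stated in (b), by Lemma 2.1(a). The solvable residual of the kernel of $H\to P$ is a subdirect subgroup of $T^k$ with $k$ nonsolvable composition factors, so it equals $T^k$. This proves (b). The converse, and with it Corollary 1.2, follows from Example 3.1. ∎
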